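# Global solutions of bilayer thin-film systems via a coupled Bernis inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the degenerate fourth-order cross-diffusion system governing two superposed viscous films driven by surface tension. When slip is allowed at the substrate and between the liquids, we construct global nonnegative weak solutions in dimensions $d\le 3$ for all nonnegative data of finite energy. They propagate at finite speed, have zero contact angle if $d\le2$, and become flat exponentially fast in convex domains. For $d=1$, existence holds for all slip lengths, including zero. In every case the fluxes are identified on the whole domain. Earlier theorems for such data were one-dimensional and left a flux undetermined wherever exactly one layer vanishes. The main tool is an extension of Bernis' inequalities to strongly coupled systems.

## 1. Introduction

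We consider the system

$$
\partial_tu_k=\operatorname{div}\Big(u_k\sum_{j=1}^2B_{kj}(u)\,u_j\nabla p_j\Big),\qquad p_k=-\Delta(Au)_k,\qquad k=1,2, \tag{1.1}
$$

in a bounded domain $\Omega\subset\mathbb R^d$, with Neumann and no-flux boundary conditions. The unknown $u_1\ge0$ is the thickness of a liquid layer on a flat solid, and $u_2\ge0$ is the thickness of a second, immiscible layer on top of it. In the physical model $d=2$ and

$$
A=\begin{pmatrix}\sigma_1+\sigma_2&\sigma_2\\ \sigma_2&\sigma_2\end{pmatrix},\qquad
B(u)=\begin{pmatrix}b_1+\frac{a_1u_1}3&b_1+\frac{a_1u_1}2\\[2pt] b_1+\frac{a_1u_1}2&b_1+b_2+a_1u_1+\frac{a_2u_2}3\end{pmatrix}. \tag{1.2}
$$

Here $\sigma_1,\sigma_2>0$ are the surface tensions and $a_1,a_2$ the inverse viscosities. The constants $b_1,b_2\ge0$ are proportional to the slip lengths at the substrate and at the liquid–liquid interface. One speaks of the *no-slip* model if $b_1=b_2=0$, of the *Navier-slip* model if the terms in $a_1,a_2$ are dropped, and of the *weak-slip* model if all terms are kept. These systems are lubrication limits of two-phase Stokes flow, and are used to describe polymer bilayers and drops on liquid substrates [9, 15, 18].

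Formally, (1.1) is a gradient flow of
$$E(u)=\frac12\int_\Omega A\nabla u\cdot\nabla u$$
with mobility $M(u)=\operatorname{diag}(u)B(u)\operatorname{diag}(u)$. In terms of the forces $f_k=u_k\nabla p_k$,

$$
\frac{d}{dt}E(u)=-\int_\Omega B(u)f\cdot f. \tag{1.3}
$$

For a single film, (1.3) is complemented by entropy estimates that control second derivatives [4, 5]. The same is true of two layers in a porous medium, where the mobility is diagonal [16]. No such estimate is known for (1.1).

This has limited the theory in two ways. First, the existence proofs for general data use the embedding of $H^1$ into continuous functions, so they require $d=1$. Second, along an approximating sequence (1.3) bounds $f_2$ only in $L^2$. Its weak limit might therefore be nonzero on $\{u_2=0\}$, and it would then drive the lower layer. For this reason Escher and Matioc [8] identify the flux of the lower layer in the no-slip model only where the upper layer is present. Jachalski, Kitavtsev and Taranets [14] treat the no-slip and Navier-slip models, and their weak formulations contain undetermined $L^2$ functions on the sets where one layer vanishes. Other results concern one-dimensional films with surfactant [6], positive one-dimensional data under a size restriction [7], or singular potentials that prevent the layers from vanishing [2, 14].

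We obtain the following results.

1. With slip at both interfaces, (1.1) has a global weak solution for every nonnegative $H^1$ datum in dimensions $d\le3$. To our knowledge this is the first such result in the physical dimension.
2. The force $f_k$ vanishes on $\{u_k=0\}$, so both equations hold on the whole domain with no undetermined term. For $d=1$ this is also true without slip, which closes the gap left in [8, 14].
3. With slip at both interfaces, the solutions have finite speed of propagation, zero contact angle for $d\le2$, and exponential decay in convex domains. No smallness of the data or of the coupling is needed.

Our assumptions are as follows.

- **(A)** $\Omega\subset\mathbb R^d$ is bounded, connected and smooth, $1\le d\le3$, and $A$ is a symmetric positive definite $2\times2$ matrix.

The matrix $B$ satisfies one of two conditions.

- **(B1)** $B$ is symmetric and continuous on $[0,\infty)^2$, and $c_0I\le B(u)\le C_0(1+|u|)I$ for some $c_0,C_0>0$.
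- **(B2)** $d=1$, and $B$ is given by (1.2) with $a_1,a_2>0$ and $b_1,b_2\ge0$.

**Remark 1.1.** For the matrix in (1.2),

$$
B(u)f\cdot f=b_1|f_1+f_2|^2+b_2|f_2|^2+a_1u_1\Big(\big|f_2+\tfrac12f_1\big|^2+\tfrac1{12}|f_1|^2\Big)+\tfrac13a_2u_2|f_2|^2. \tag{1.4}
$$

Thus (B1) covers the Navier-slip and weak-slip models with $b_1,b_2>0$. Under either assumption,

$$
B(u)f\cdot f\ge c\sum_k\min\{1,u_k\}|f_k|^2,\qquad |M(u)|\le C(|u|^2+|u|^3). \tag{1.5}
$$

We make no claim for $d\ge2$ when a slip length vanishes, and none about uniqueness.

The proofs rest on the inequality

$$
\sum_k\int_\Omega\frac{|\nabla u_k|^6}{u_k^2}+|\nabla u_k|^2|D^2(Au)_k|^2\le C\sum_k\int_\Omega u_k^2|\nabla\Delta(Au)_k|^2, \tag{1.6}
$$

stated here for positive functions with Neumann conditions on a convex domain. The scalar case is due to Bernis [3] for $d=1$ and to Grün [12] in higher dimensions; see also [10]. It is proved by pairing $\nabla p$ with $|\nabla u|^2\nabla u$. In the language of the flow interchange method [17], one computes the dissipation of $E$ along the $4$-Laplace flow.

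This cannot be done layer by layer. For $d=1$ it produces the quadratic form $3\sum_{k,j}A_{kj}(u_k')^2u_k''u_j''$, which is indefinite when one slope is much smaller than the other. We use instead a coupled auxiliary flow $\partial_su=\operatorname{div}V(\nabla u)$. The field $V$ is monotone for the scalar product defined by $A$, while $V_k$ vanishes to third order with $\nabla u_k$. Its design borrows an idea from the vector fields of Graf [11] and Yafaev [19] in $N$-body scattering: near each distinguished subspace, the field splits along that subspace and its orthogonal complement.

Section 2 constructs $V$. Section 3 contains the main result, Theorem 3.2, and its proof. A lemma on weak limits is proved in the Appendix.

## 2. Preliminaries

The matrices $A,B,M$ act on the layer index. We write $s^\pm=\max\{\pm s,0\}$, componentwise for vectors, and $\nu$ for the outer normal. Integrals without a domain are over $\Omega$.

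Since $d\le3$, we have $H^1\subset L^6$, the embedding $H^1\subset L^4$ is compact, and $H^2\subset W^{1,6}\subset C^{1/2}(\overline\Omega)$. We use standard $H^2$ and $H^3$ estimates for the Neumann Laplacian, both global and local up to the boundary.

For $\{j,k\}=\{1,2\}$ put $\gamma_k=\det A/A_{jj}$. Then

$$
(Az)_k=\gamma_kz_k+\frac{A_{12}}{A_{jj}}(Az)_j. \tag{2.1}
$$

**Lemma 2.1.** *There are a locally Lipschitz map $V=(V_1,V_2):(\mathbb R^d)^2\to(\mathbb R^d)^2$ and constants $c,C>0$ with the following properties.*

1. *$V_k(\xi)\cdot\xi_k\ge c|\xi_k|^4$ and $|V_k(\xi)|\le C|\xi_k|^3$.*
2. *Let $\xi\in H^1\cap L^\infty(\Omega;(\mathbb R^d)^2)$ and $q^2=\sum_k|\xi_k|^2|\nabla(A\xi)_k|^2$. Then, almost everywhere,*
$$\sum_k\nabla[V_k(\xi)]:\nabla(A\xi)_k\ge cq^2,\qquad|\nabla[V_k(\xi)]|\le C|\xi_k|\,q.$$
3. *$V_k(\xi)$ lies in the span of $\xi_1,\xi_2$. Moreover $\sum_kSV_k(\xi)\cdot(A\xi)_k\ge0$ for every symmetric nonnegative $d\times d$ matrix $S$.*

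*Proof.* Equip $(\mathbb R^d)^2$ with the scalar product $\langle\xi,z\rangle=A\xi\cdot z$ and its norm $\|\cdot\|$. Let $\Pi_k$ be the orthogonal projection onto $\{\xi_k=0\}$, and let $\Pi_k^\perp=I-\Pi_k$. For $j\ne k$,

$$
(\Pi_k\xi)_j=\frac{(A\xi)_j}{A_{jj}},\qquad\|\Pi_k\xi\|^2=\frac{|(A\xi)_j|^2}{A_{jj}},\qquad\|\Pi_k^\perp\xi\|^2=\gamma_k|\xi_k|^2.
$$

For small $\theta>0$ consider the cones $K_k=\{\|\Pi_k^\perp\xi\|^2\le\theta\|\xi\|^2\}$. In $K_k$ we have $|\xi_k|\le C\sqrt\theta\,|\xi_j|$, so $K_1\cap K_2=\{0\}$. Define

$$
V(\xi)=\|\xi\|^2\xi+\sum_{k=1}^2\frac{\big(\theta\|\xi\|^2-\|\Pi_k^\perp\xi\|^2\big)^+}{\theta(1-\theta)}\,\big(\theta\xi-\Pi_k^\perp\xi\big).
$$

This map is locally Lipschitz. It equals $\|\xi\|^2\xi$ outside $K_1\cup K_2$, and

$$
V(\xi)=\frac{\|\Pi_k\xi\|^2\,\Pi_k\xi}{1-\theta}+\frac{\|\Pi_k^\perp\xi\|^2\,\Pi_k^\perp\xi}{\theta}\qquad\text{in }K_k. \tag{2.2}
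$$

In all cases $V(\xi)$ is a nonnegative combination of vectors $\Pi\xi$, where $\Pi$ is an orthogonal projection acting only on the layer index. Since $\sum_kS(\Pi\xi)_k\cdot(A\xi)_k=\|\Pi S^{1/2}\xi\|^2$, this gives (3).

Outside the cones $|\xi_1|$ and $|\xi_2|$ are comparable, and (1) is clear. In $K_k$, formula (2.2) gives

$$
V_k=\frac{\gamma_k}\theta|\xi_k|^2\xi_k,\qquad V_j=A_{jj}|\xi_j|^2\xi_j+O(\sqrt\theta\,|\xi_j|^3).
$$

We fix $\theta$ so small that (1) follows and that $|(A\xi)_j|$ is comparable to $|\xi_j|$ in $K_k$.

The map $V$ is polynomial on each of the three regions, and two Sobolev functions have the same gradient a.e. on the set where they agree. So for (2) it suffices to prove, for each polynomial on its region,

$$
\langle DV(\xi)z,z\rangle\ge cQ,\qquad|DV_i(\xi)z|\le C|\xi_i|\,Q^{1/2},\qquad Q:=\sum_l|\xi_l|^2|(Az)_l|^2.
$$

The derivative of $y\mapsto\|y\|^2y$ in the direction $z$ is $\|y\|^2z+2\langle y,z\rangle y$. This settles the region outside the cones.

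In $K_k$, identity (2.1) and the bound $|\xi_k|\le C|\xi_j|$ show that $Q$ is comparable to
$$Q'=|\xi_j|^2|(Az)_j|^2+|\xi_k|^2|z_k|^2.$$
By (2.2),

$$
\langle DV(\xi)z,z\rangle\ge\|\Pi_k\xi\|^2\|\Pi_kz\|^2+\|\Pi_k^\perp\xi\|^2\|\Pi_k^\perp z\|^2\ge cQ'.
$$

Also $|DV_kz|\le C|\xi_k|^2|z_k|$ and $|DV_jz|\le C(|\xi_j|^2|(Az)_j|+|\xi_k|^2|z_k|)$. These are the required bounds. ∎

## 3. Existence of solutions

We write $w=Au$. A nonnegative $u\in(H^1(\Omega)\cap C(\overline\Omega))^2$ is a *regular state* if, for $k=1,2$,

$$
w_k\in H^3_{\rm loc}(P_k)\quad\text{and}\quad\partial_\nu w_k=0\text{ on }P_k\cap\partial\Omega,\qquad P_k:=\{x\in\overline\Omega:u_k(x)>0\}.
$$

Here "loc" refers to the relative topology of $\overline\Omega$. The forces, flux and dissipation of a regular state are

$$
f_k[u]=\begin{cases}-u_k\nabla\Delta w_k&\text{in }P_k,\\0&\text{elsewhere},\end{cases}\qquad J[u]=\operatorname{diag}(u)B(u)f[u],\qquad\mathcal D[u]=\int B(u)f[u]\cdot f[u].
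$$

**Definition 3.1.** A *weak solution* of (1.1) with datum $u^0$ is a curve $u\in C([0,\infty);L^2)\cap L^\infty(0,\infty;H^1)$ such that:

- $u(t)$ is a regular state for a.e. $t$;
- $J[u]\in L^2(0,T;L^{4/3})$ for all $T>0$;
- for all $t\ge0$, $\zeta\in C^1(\overline\Omega)$ and $k=1,2$,

$$
\int u_k(t)\zeta-\int u_k^0\zeta=-\int_0^t\!\!\int J_k[u]\cdot\nabla\zeta. \tag{3.1}
$$

In particular, the mass of each layer is conserved.

**Theorem 3.2.** *Assume (A) and either (B1) or (B2). For every nonnegative $u^0\in H^1(\Omega)^2$ there is a weak solution of (1.1) such that*

$$
E(u(t))+\int_0^t\mathcal D[u(s)]\,ds\le E(u^0)\qquad\text{for all }t\ge0. \tag{3.2}
$$

*Under (B1) it has the following further properties.*

**(a)** *$u_k^{2/3}\in L^6(0,T;W^{1,6}(\Omega))$ for all $T$. If $d\le2$, then for a.e. $t$ we have $u_k(t,x)=o(|x-x_0|)$ at every zero $x_0\in\Omega$ of $u_k(t)$.*

**(b)** *Suppose that $u^0$ vanishes on a ball of radius $R$ contained in $\Omega$, and let $0<R'<R$. Then there is $T>0$ such that $u(t)$ vanishes on the concentric ball of radius $R'$ for all $t\le T$.*

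**(c)** *If $\Omega$ is convex and both masses are positive, then $E(u(t))\le e^{-\lambda t}E(u^0)$, where $\lambda>0$ depends only on $\Omega$, $A$, $c_0$ and the masses.*

We construct the solution by a time discretization. For $\varepsilon\in(0,1]$ and $\delta>0$ set

$$
\tau=\varepsilon,\qquad\Lambda(s)=\frac{(s^-)^2}{2\delta},\qquad\beta=\Lambda',\qquad M_\varepsilon(u)=M(u^+)+\varepsilon^2I,
$$

$$
e_\delta(u)=\tfrac12A\nabla u\cdot\nabla u+\Lambda(u_1)+\Lambda(u_2),\qquad E_\delta(u)=\int e_\delta(u).
$$

Given $u^{m-1}$, we look for $(u^m,\mu^m)\in H^3(\Omega)^2\times H^1(\Omega)^2$ such that, for all $\zeta\in H^1(\Omega)^2$,

$$
\int\frac{u^m-u^{m-1}}\tau\cdot\zeta+\int M_\varepsilon(u^m)\nabla\mu^m\cdot\nabla\zeta+\varepsilon\int\mu^m\cdot\zeta=0, \tag{3.3}
$$

and such that $(u,\mu)=(u^m,\mu^m)$ satisfies

$$
\mu_k=-\Delta w_k+\beta(u_k)\ \text{ in }\Omega,\qquad\partial_\nu u=0\ \text{ on }\partial\Omega. \tag{3.4}
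$$

Multiplying (3.4) by $-\Delta u_k$, summing over $k$ and using $\beta'\ge0$ gives

$$
\|\nabla u\|_{H^1}+\|\beta(u)\|_{L^2}\le C\|\mu\|_{L^2}, \tag{3.5}
$$

with $C$ independent of $\delta$.

A solution $(u,\mu)\in H^3\times H^1$ of (3.4) with $u_1,u_2\ge-\varepsilon^2$ will be called an *$\varepsilon$-pair*. We associate with it

$$
f_k=u_k^+\nabla\mu_k=-u_k^+\nabla\Delta w_k,\qquad J=M_\varepsilon(u)\nabla\mu,\qquad v_k=u_k+2\varepsilon,
$$

$$
\mathcal D_\varepsilon=\int B(u^+)f\cdot f+\varepsilon^2|\nabla\mu|^2+\varepsilon|\mu|^2.
$$

Since $\Lambda(s)=s\beta(s)/2$, the lower bound on $u$ and (3.5) give

$$
v_k\ge\max\{\varepsilon,|u_k|\},\qquad v_k^2|\nabla\mu_k|^2\le2|f_k|^2+8\varepsilon^2|\nabla\mu_k|^2,\qquad\int\Lambda(u_k)\le C\varepsilon^{3/2}\mathcal D_\varepsilon^{1/2}. \tag{3.6}
$$

### 3.1. Convergence of the scheme

**Lemma 3.3.** *For each $\varepsilon$ there are $\delta=\delta(\varepsilon)>0$ and $\varepsilon$-pairs $(u^m,\mu^m)$, $m\ge1$, that solve (3.3) and satisfy*

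$$
E_\delta(u^m)+\tau\mathcal D_\varepsilon^m\le E_\delta(u^{m-1}). \tag{3.7}
$$

*Proof.* Fix $\delta$, and suppose that $u^{m-1}$ is given with $E_\delta(u^{m-1})\le E_\delta(u^0)=E(u^0)$. We first freeze the mobility. For $z\in C(\overline\Omega)^2$,

$$
\mathfrak a_z(\mu,\zeta)=\int M_\varepsilon(z)\nabla\mu\cdot\nabla\zeta+\varepsilon\mu\cdot\zeta
$$

is a scalar product on $H^1(\Omega)^2$. Let $\|\cdot\|_{z,*}$ be its dual norm. The functional

$$
u\mapsto\frac1{2\tau}\|u-u^{m-1}\|_{z,*}^2+E_\delta(u)
$$

is strictly convex and coercive on $H^1$, so it has a unique minimizer $u=\mathcal S(z)$.

Define $\mu$ by $\tau\mathfrak a_z(\mu,\zeta)=-\int(u-u^{m-1})\cdot\zeta$. The Euler–Lagrange equation is then (3.4), and $u\in H^3$ by elliptic regularity. Convexity gives

$$
E_\delta(u)-E_\delta(u^{m-1})\le\int\mu\cdot(u-u^{m-1})=-\tau\mathfrak a_z(\mu,\mu).
$$

Hence $\|\mu\|_{H^1}+\|\nabla u\|_{H^1}\le K$, where $K$ depends on $\varepsilon$ and $E(u^0)$ but not on $z,\delta,m$. Constant test functions bound the mean of $u-u^{m-1}$. So the range of $\mathcal S$ is bounded in $H^2$ and relatively compact in $C(\overline\Omega)^2$.

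If $z_n\to z$ uniformly, every weak limit point in $H^2\times H^1$ of the corresponding pairs solves the Euler–Lagrange system for $z$. By uniqueness, $\mathcal S$ is continuous. Schauder's theorem gives a fixed point $u^m$, which satisfies (3.3), (3.4) and (3.7).

It remains to choose $\delta$. The $C^{1/2}$ seminorm of $u^m$ is at most $CK$. If $u_k^m<-\varepsilon^2$ at some point, then $\int((u_k^m)^-)^2\ge c(\varepsilon,K,\Omega)>0$. This integral is at most $2\delta E(u^0)$, which excludes such a point when $\delta$ is small. ∎

Set $(u^\varepsilon,\mu^\varepsilon)(t)=(u^m,\mu^m)$ for $t\in((m-1)\tau,m\tau]$, and $u^\varepsilon(0)=u^0$. Define $J^\varepsilon(t)$ and $\mathcal D_\varepsilon(t)$ accordingly, and let $t_\varepsilon=\tau\lceil t/\tau\rceil$.

**Proposition 3.4.** *Along a sequence $\varepsilon\to0$ we have $u^\varepsilon(t)\rightharpoonup u(t)$ in $H^1$ for every $t\ge0$, and $J^\varepsilon\rightharpoonup\bar J$ in $L^2(0,T;L^{4/3})$ for every $T$. The limit $u$ is nonnegative, belongs to $C([0,\infty);L^2)\cap L^\infty(0,\infty;H^1)$, and satisfies (3.1) with $\bar J$ in place of $J[u]$.*

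*Proof.* Summing (3.7) and (3.3) gives, for $s\le t$,

$$
E_\delta(u^\varepsilon(t))+\int_{s_\varepsilon}^{t_\varepsilon}\mathcal D_\varepsilon\le E_\delta(u^\varepsilon(s)), \tag{3.8}
$$

$$
\int(u^\varepsilon(t)-u^\varepsilon(s))\cdot\zeta=-\int_{s_\varepsilon}^{t_\varepsilon}\!\!\int\big(J^\varepsilon\cdot\nabla\zeta+\varepsilon\mu^\varepsilon\cdot\zeta\big). \tag{3.9}
$$

By (3.8), $\varepsilon\mu^\varepsilon=O(\sqrt\varepsilon)$ in $L^2((0,\infty)\times\Omega)$. So on $[0,T]$ the masses change by $O(\sqrt\varepsilon)$, and $u^\varepsilon$ is bounded in $H^1$.

By (1.5), $|M_\varepsilon(u^\varepsilon)|^{1/2}$ is then bounded in $L^4$. Therefore

$$
\|J^\varepsilon(t)\|_{L^{4/3}}^2\le C_T\,\mathcal D_\varepsilon(t)\qquad(t\le T), \tag{3.10}
$$

and (3.9) yields $\|u^\varepsilon(t)-u^\varepsilon(s)\|_{(W^{1,4})'}\le C_T(|t-s|+\varepsilon)^{1/2}$.

Extract a subsequence that converges weakly in $H^1$ at rational times. The last estimate extends the convergence to all times and makes the limit continuous in $(W^{1,4})'$. The $H^1$ bound then makes it continuous in $L^2$. We pass to the limit in (3.9) using (3.10). Conservation of mass and (3.8) give the $H^1$ bound uniformly in time. ∎

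### 3.2. A coupled Bernis inequality

Let $\kappa=0$ if $\Omega$ is convex and $\kappa=1$ otherwise. The next result is a local form of (1.6) that allows for the penalty term.

**Theorem 3.5.** *Let $v\in H^3(\Omega)^2$ have positive components on $\overline\Omega$ and satisfy $\partial_\nu v=0$. Let $w=Av$ and $\mu_k=-\Delta w_k+\tilde\beta(v_k)$, where $\tilde\beta$ is Lipschitz and nondecreasing. For $\varphi\in C^1(\overline\Omega)$ with $0\le\varphi\le1$, put $\ell=\kappa+\|\nabla\varphi\|_\infty$ and*

$$
X=\sum_k\int\varphi^6\frac{|\nabla v_k|^6}{v_k^2},\qquad Y=\sum_k\int\varphi^6|\nabla v_k|^2|D^2w_k|^2,
$$

$$
N=\sum_k\int\varphi^6v_k^2|\nabla\mu_k|^2,\qquad Z=\ell^6\int_{\operatorname{supp}\varphi}|v|^4.
$$

*Then $X+Y\le C(N+Z)$, where $C$ depends only on $\Omega$ and $A$.*

*Proof.* We apply Lemma 2.1 to $\xi=\nabla v\in H^1\cap L^\infty$ and write $V_k=V_k(\nabla v)$. Note that $Y=\int\varphi^6q^2$. By Hölder's inequality,

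$$
\ell^2\int\varphi^4|\nabla v_k|^4\le X^{2/3}Z^{1/3}. \tag{3.11}
$$

**Step 1: estimate of $Y$.** Lemma 2.1(1) gives $V_k\cdot\nabla[\tilde\beta(v_k)]\ge0$, and hence

$$
-\sum_k\int\varphi^6V_k\cdot\nabla\Delta w_k\le\sum_k\int\varphi^6V_k\cdot\nabla\mu_k\le CX^{1/2}N^{1/2}.
$$

After an integration by parts, the left side equals

$$
\sum_k\int\varphi^6\nabla V_k:D^2w_k+\sum_k\int D^2w_kV_k\cdot\nabla\varphi^6-\sum_k\int_{\partial\Omega}\varphi^6D^2w_kV_k\cdot\nu.
$$

The first sum is at least $cY$ by Lemma 2.1(2). By (3.11), the modulus of the second is at most $CY^{1/2}X^{1/3}Z^{1/6}$.

On $\partial\Omega$ the vectors $V_k$ are tangential, by Lemma 2.1(3). Differentiating $\nabla w_k\cdot\nu=0$ along the boundary gives
$$-D^2w_kV_k\cdot\nu=\mathrm{II}(V_k,\nabla w_k),$$
where $\mathrm{II}$ is the second fundamental form. If $\Omega$ is convex, the boundary contribution is therefore nonnegative, again by Lemma 2.1(3). For $d=1$ it vanishes.

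If $\Omega$ is not convex, then $\ell\ge1$. We use that $|V_k|^{4/3}$ is comparable to $|\nabla v_k|^4$ and has gradient bounded by $C|\nabla v_k|^2q$. The trace inequality in $W^{1,1}$ and (3.11) bound the modulus of the boundary contribution by

$$
C\sum_k\big\|\varphi^6|V_k|^{4/3}\big\|_{W^{1,1}}\le C\big(X^{2/3}Z^{1/3}+Y^{1/2}X^{1/3}Z^{1/6}\big).
$$

In both cases Young's inequality gives

$$
Y\le C\big(X^{1/2}N^{1/2}+X^{2/3}Z^{1/3}\big). \tag{3.12}
$$

**Step 2: estimate of $X$.** Let $W_k=|V_k|^{2/3}V_k$. This field is tangential on $\partial\Omega$, and Lemma 2.1 gives

$$
W_k\cdot\nabla v_k\ge c|\nabla v_k|^6,\qquad|W_k|\le C|\nabla v_k|^5,\qquad|\nabla W_k|\le C|\nabla v_k|^3q.
$$

Therefore

$$
cX\le-\sum_k\int\varphi^6W_k\cdot\nabla\frac1{v_k}=\sum_k\int\frac{\operatorname{div}(\varphi^6W_k)}{v_k}\le C\big(X^{1/2}Y^{1/2}+X^{5/6}Z^{1/6}\big).
$$

Since $X$ is finite, $X\le C(Y+Z)$. Together with (3.12) and Young's inequality, this proves the theorem. ∎

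The theorem applies to every $\varepsilon$-pair, with $v_k=u_k+2\varepsilon$ and $\tilde\beta=\beta(\cdot-2\varepsilon)$. If $B(u^+)\ge c_1I$ on $\operatorname{supp}\varphi$, then (3.6) gives

$$
\sum_k\int\varphi^6\frac{|\nabla u_k|^6}{v_k^2}\le C(c_1)\int\varphi^6M_\varepsilon(u)\nabla\mu\cdot\nabla\mu+C\ell^6\int_{\operatorname{supp}\varphi}|v|^4. \tag{3.13}
$$

Under (B1) we may take $\varphi=1$, and obtain

$$
\sum_k\int|\nabla v_k^{2/3}|^6\le C\Big(\mathcal D_\varepsilon+\kappa\int|v|^4\Big). \tag{3.14}
$$

### 3.3. Consistency of the scheme: identification of the flux

We first work at a fixed time.

**Proposition 3.6.** *Let $(u^\varepsilon,\mu^\varepsilon)$ be $\varepsilon$-pairs along a sequence $\varepsilon\to0$. Suppose that $u^\varepsilon\rightharpoonup u$ in $H^1$ and that $\mathcal D_\varepsilon$ is bounded. Then $u$ is a regular state, $J^\varepsilon\rightharpoonup J[u]$ in $L^2$, and $\mathcal D[u]\le\liminf\mathcal D_\varepsilon$.*

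*Under (B1), moreover, $E_\delta(u^\varepsilon)\to E(u)$ and*

$$
\sum_k\int|\nabla u_k^{2/3}|^6\le C\Big(\liminf\mathcal D_\varepsilon+\kappa\int|u|^4\Big). \tag{3.15}
$$

*Proof.* **Step 1: uniform convergence.** Under (B2), $u^\varepsilon\to u$ uniformly because $d=1$. Under (B1), estimate (3.14) bounds $(v_k^\varepsilon)^{2/3}$ in $W^{1,6}$. This gives both uniform convergence and (3.15). In either case $u$ is continuous and nonnegative.

**Step 2: the force of a layer where it is present.** On a compact subset of $P_k$ we have $u_k^\varepsilon\ge c>0$ for small $\varepsilon$. There $\mu_k^\varepsilon=-\Delta w_k^\varepsilon$, and (1.5) bounds $\nabla\Delta w_k^\varepsilon$ in $L^2$.

The $H^1$ bound controls the integral of $\Delta w_k^\varepsilon$ against any fixed smooth function. Poincaré's inequality and local elliptic estimates therefore bound $w_k^\varepsilon$ in $H^3_{\rm loc}(P_k)$. It follows that $u$ is a regular state and that

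$$
f_k^\varepsilon\rightharpoonup f_k[u]\quad\text{in }L^2_{\rm loc}(P_k). \tag{3.16}
$$

**Step 3: the force of an absent layer.** Let $x_0\in\Omega$ satisfy $u_k(x_0)=0<u_j(x_0)$, and suppose that $B(u(x_0))$ is positive definite. Near $x_0$ and for small $\varepsilon$ we have $u_j^\varepsilon\ge c$ and $B((u^\varepsilon)^+)\ge cI$. By (3.13) there is a ball $O\Subset\Omega$ centred at $x_0$ such that

$$
\int_O|f^\varepsilon|^2+|\nabla\Delta w_j^\varepsilon|^2+\frac{|\nabla u_k^\varepsilon|^6}{(v_k^\varepsilon)^2}\le C. \tag{3.17}
$$

Let $g$ be a weak limit point of $f_k^\varepsilon$ in $L^2(O)$. We claim that $g=0$ a.e. on $O\cap\{u_k=0\}$.

Take a smooth $\chi:\mathbb R\to[0,1]$ equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. Fix $\rho\in(0,1)$ and $\zeta\in C_c^\infty(O;\mathbb R^d)$. Put $G(s)=s\chi(s/\rho)$ and $y=u_k^\varepsilon$. For $2\varepsilon\le\rho$,

$$
|G(y)|\le2\rho,\qquad|G'(y)|\le C\mathbf 1_{\{y\le2\rho\}},\qquad|G''(y)|\le C\rho^{-1}\mathbf 1_{\{\rho\le y\le2\rho\}},
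$$

and (3.17) gives

$$
\int_{O\cap\{y\le2\rho\}}|\nabla y|^6\le C\rho^2. \tag{3.18}
$$

By (2.1) and (3.4),

$$
\chi(y/\rho)f_k^\varepsilon=y^-\nabla\mu_k^\varepsilon+\nabla\Lambda(y)-\frac{A_{12}}{A_{jj}}G(y)\nabla\Delta w_j^\varepsilon-\gamma_kG(y)\nabla\Delta y.
$$

We test this identity with $\zeta$. The first term is $O(\varepsilon)$ because $y^-\le\varepsilon^2$. The second tends to zero by (3.6). The third is at most $C\rho$ in modulus, by (3.17).

For the fourth we integrate by parts twice, using $\Delta y\,\nabla y=\operatorname{div}(\nabla y\otimes\nabla y-\frac12|\nabla y|^2I)$:

$$
\begin{aligned}
-\int G(y)\nabla\Delta y\cdot\zeta={}&-\frac12\int G''(y)|\nabla y|^2\,\nabla y\cdot\zeta-\int G'(y)\Big(\nabla y\otimes\nabla y+\frac12|\nabla y|^2I\Big):\nabla\zeta\\
&-\int G(y)\nabla y\cdot\nabla\operatorname{div}\zeta.
\end{aligned}
$$

By (3.18) and Hölder's inequality, these three integrals are bounded by $C|\{\rho\le y\le2\rho\}|^{1/2}$, $C\rho^{2/3}$ and $C\rho$ respectively. Letting $\varepsilon\to0$ and using Step 1, we find

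$$
\Big|\int\chi(u_k/\rho)\,g\cdot\zeta\Big|\le C\big(|\{0<u_k\le2\rho\}|^{1/2}+\rho^{2/3}\big).
$$

The right side tends to zero with $\rho$, and $\chi(u_k/\rho)\to\mathbf 1_{\{u_k=0\}}$ pointwise. This proves the claim.

**Step 4: the flux.** We have

$$
|J_k^\varepsilon|\le C(u_k^\varepsilon)^+\big(B((u^\varepsilon)^+)f^\varepsilon\cdot f^\varepsilon\big)^{1/2}+\varepsilon^2|\nabla\mu^\varepsilon|,
$$

and the last term is $O(\varepsilon)$ in $L^2$. So $J^\varepsilon$ is bounded in $L^2$, and $J_k^\varepsilon\to0=J_k[u]$ in $L^2(\{u_k=0\})$.

Let $\mathcal O\subset\Omega$ be the open set where $u\ne0$ and $B(u)$ is positive definite. Steps 2 and 3 show that $f^\varepsilon\rightharpoonup f[u]$ in $L^2_{\rm loc}(\mathcal O)$. Hence every weak limit point of $J^\varepsilon$ equals $J[u]$ on $\mathcal O$, and the dissipation over $\mathcal O$ is lower semicontinuous.

By (1.4), the sets $\mathcal O$ and $\{u=0\}$ cover $\Omega$, except under (B2) with $b_1=0$. In that case the set $\Sigma=\{u_1=0<u_2\}$ remains. Since $((u_1^\varepsilon)^+)^{1/2}f_1^\varepsilon$ is bounded in $L^2$,

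$$
B_{21}((u^\varepsilon)^+)f_1^\varepsilon=\tfrac12a_1(u_1^\varepsilon)^+f_1^\varepsilon\to0\quad\text{in }L^2(\Sigma).
$$

Together with (3.16) for $k=2$, this identifies the limit of $J_2^\varepsilon$ on $\Sigma$.

By (1.4), the dissipation density is at least $(b_2+\frac13a_2(u_2^\varepsilon)^+)|f_2^\varepsilon|^2$, and on $\Sigma$ this coefficient tends to $B_{22}(u)$. So the dissipation over $\Sigma$ is lower semicontinuous as well. This proves the assertions on $J$ and $\mathcal D$.

**Step 5: the energy under (B1).** The penalty tends to zero by (3.6). Write $2E(u^\varepsilon)=\sum_k\int\nabla u_k^\varepsilon\cdot\nabla w_k^\varepsilon$.

On $\{u_k\ge\rho\}$, $\nabla w_k^\varepsilon$ converges strongly in $L^2$ by Step 2, so this part of the $k$-th integral converges. On $\{u_k<\rho\}$, estimate (3.14) gives $\|\nabla u_k^\varepsilon\|_{L^2}\le C\rho^{1/3}$ for small $\varepsilon$, and the same bound holds for $\nabla u_k$. Letting $\rho\to0$ completes the proof. ∎

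*Proof of existence, of (3.2), and of Theorem 3.2(a).* Let $u$ and $\bar J$ be given by Proposition 3.4. Along the sequence chosen there, put
$$\underline{\mathcal D}(t)=\liminf_{\varepsilon\to0}\mathcal D_\varepsilon(t).$$
Fatou's lemma and (3.8) give

$$
E(u(t))+\int_0^t\underline{\mathcal D}\le E(u^0). \tag{3.19}
$$

In particular $\underline{\mathcal D}(t)<\infty$ for a.e. $t$.

For such $t$, Proposition 3.6 shows that $u(t)$ is regular and that $\mathcal D[u(t)]\le\underline{\mathcal D}(t)$. It also shows that $J^\varepsilon(t)\rightharpoonup J[u(t)]$ along *every* subsequence on which $\mathcal D_\varepsilon(t)$ is bounded. By (3.10) and Lemma A.1, $\bar J(t)=J[u(t)]$ for a.e. $t$. Thus $u$ is a weak solution.

By (1.5), $f[u]$ is a Borel function of $(u,J[u])$, so $t\mapsto\mathcal D[u(t)]$ is measurable. Now (3.2) follows from (3.19).

Integrating (3.15) in time gives $u_k^{2/3}\in L^6(0,T;W^{1,6})$. If $u_k(t,x_0)=0$ and $r=|x-x_0|$ is small, Morrey's inequality yields

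$$
u_k^{2/3}(t,x)\le Cr^{1-d/6}\|\nabla u_k^{2/3}(t)\|_{L^6(\{|\cdot-x_0|<2r\})}.
$$

For $d\le2$ the right side is $o(r^{2/3})$. This proves (a). ∎

### 3.4. Finite speed of propagation

We adapt the weighted energy method used for a single film in [3, 13].

*Proof of Theorem 3.2(b).* Let $U_s$ be the concentric ball of radius $s$. For $T\le1$ set

$$
H(s)=\sup_{t\le T}\|u(t)\|_{H^1(U_s)}^2,
$$

which is bounded independently of $s$ and $T$. Given $R'\le s-r<s\le R$, choose $\varphi\in C_c^\infty(U_s;[0,1])$ with $\varphi=1$ on $U_{s-r}$, $|\nabla\varphi|\le C/r$ and $|D^2\varphi|\le C/r^2$. Put $\psi=\varphi^6$. Below, $C$ is independent of $\varepsilon,r,s,T$, while $C_\varphi$ may also depend on the cutoff.

**Step 1: a local energy inequality for the scheme.** In this step $(u,\mu)=(u^m,\mu^m)$ with $m\tau\le2$. Set

$$
\mathcal N=\int\psi M_\varepsilon(u)\nabla\mu\cdot\nabla\mu,\qquad\mathcal Z=r^{-6}\int_{U_s}|v|^4,\qquad\alpha=1+\|u\|_\infty.
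$$

Convexity and (3.4) give

$$
\int\psi\big(e_\delta(u^m)-e_\delta(u^{m-1})\big)\le\int\zeta\cdot(u^m-u^{m-1}),\qquad\zeta_k=\psi\mu_k-\nabla\psi\cdot\nabla w_k.
$$

We insert this $\zeta$ in (3.3). Its gradient is $\nabla\zeta_k=\psi\nabla\mu_k+\Gamma_k$, where
$$\Gamma_k=\mu_k\nabla\psi-\nabla(\nabla\psi\cdot\nabla w_k).$$
By (3.5),

$$
\varepsilon^2\int|\nabla\mu||\Gamma|+\varepsilon\int|\mu||\nabla\psi||\nabla w|\le C_\varphi\sqrt\varepsilon\,(1+\mathcal D_\varepsilon).
$$

The term $\varepsilon\int\psi|\mu|^2$ has a favourable sign. Since $u_k^+\beta(u_k)=0$, we also have

$$
u_k^+|\Gamma_k|\le Cu_k^+\big(r^{-1}\varphi^5|D^2w_k|+r^{-2}\varphi^4|\nabla u|\big).
$$

The Cauchy–Schwarz inequality for the form $B(u^+)\le C\alpha I$ now gives

$$
\frac1\tau\int\psi\big(e_\delta(u^m)-e_\delta(u^{m-1})\big)+\frac12\mathcal N\le C\alpha(I_1+I_2+L)+C_\varphi\sqrt\varepsilon\,(1+\mathcal D_\varepsilon), \tag{3.20}
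$$

where

$$
I_k=r^{-2}\int\varphi^4(u_k^+)^2|D^2w_k|^2,\qquad L=r^{-4}\int\varphi^2|v|^2|\nabla u|^2.
$$

Let $L'=r^{-2}\int\varphi^4|\nabla u|^4$. By Hölder's inequality and (3.13),

$$
L\le C(\mathcal N+\mathcal Z)^{1/3}\mathcal Z^{2/3},\qquad L'\le C(\mathcal N+\mathcal Z)^{2/3}\mathcal Z^{1/3}.
$$

An integration by parts shows that

$$
r^2I_k=\int\varphi^4u_k^+\nabla w_k\cdot f_k-2\int\varphi^2u_k^+\,D^2w_k\nabla w_k\cdot\nabla(\varphi^2u_k^+).
$$

Hence $I_k\le C(\mathcal N^{1/2}L^{1/2}+L+L')$, and

$$
C\alpha(I_1+I_2+L)\le C\alpha(\mathcal N+\mathcal Z)^{2/3}\mathcal Z^{1/3}\le\tfrac14\mathcal N+C\alpha^3\mathcal Z. \tag{3.21}
$$

**Step 2: passage to the limit.** We now regard $\mathcal N,\mathcal Z,\alpha$ as piecewise constant functions of time. By (3.14), $\alpha^4\le C(1+\mathcal D_\varepsilon)$, so $\alpha^3$ is bounded in $L^{4/3}(0,2)$. Also $\mathcal Z(t)\to r^{-6}\|u(t)\|_{L^4(U_s)}^4$ pointwise and boundedly.

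Sum (3.20) over the time steps, using (3.21) and $\psi e_\delta(u^0)=0$. Hölder's and Sobolev's inequalities give, for $t\le T$,

$$
\limsup_{\varepsilon\to0}\Big(\int\psi|\nabla u^\varepsilon(t)|^2+\int_0^{t_\varepsilon}\mathcal N\Big)\le Cr^{-6}T^{1/4}H(s)^2. \tag{3.22}
$$

Next we test the $k$-th component of (3.9) with $\psi$, between times $0$ and $t$:

$$
\Big|\int\psi u_k^\varepsilon(t)\Big|\le\frac Cr\Big(\int_0^{t_\varepsilon}\mathcal N\Big)^{1/2}\Big(\int_0^{t_\varepsilon}\!\!\int_{U_s}|M_\varepsilon(u^\varepsilon)|\Big)^{1/2}+o(1).
$$

By (1.5) and the boundedness of $H$, the upper limit of the last double integral is at most $CTH(s)\le C$. Combining this with (3.22) and Poincaré's inequality on $U_{s-r}$, we obtain

$$
H(s-r)\le CT^{1/4}r^{-8}H(s)^2.
$$

**Step 3: iteration.** The numbers $H_i=H(R'+2^{-i}(R-R'))$ satisfy $H_{i+1}\le C_1T^{1/4}2^{8i}H_i^2$. Choose $T$ so small that $C_1T^{1/4}H_0\le2^{-8}$. Induction gives $H_i\le2^{-8i}H_0$, and hence $H(R')=0$. ∎

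### 3.5. Convergence to the flat state

*Proof of Theorem 3.2(c).* Call a time $s$ *good* if $s=0$ or $\underline{\mathcal D}(s)<\infty$. At a good time, Proposition 3.6 gives $E_\delta(u^\varepsilon(s))\to E(u(s))$ along a subsequence; for $s=0$ this is trivial. Passing to the limit in (3.8) along that subsequence, we get

$$
E(u(t))+\int_s^t\underline{\mathcal D}\le E(u(s))\qquad\text{for all }t\ge s. \tag{3.23}
$$

We claim that $\underline{\mathcal D}\ge\lambda E(u)$ at positive good times. Let $\bar u_k>0$ be the mean of $u_k$. Since $\kappa=0$, estimate (3.15) together with the inequalities of Hölder and Morrey gives

$$
\int|\nabla u_k|^2\le C\Big(\int u_k\Big)^{2/3}\underline{\mathcal D}^{1/3},\qquad\operatorname*{osc}_\Omega u_k^{2/3}\le C\underline{\mathcal D}^{1/6}.
$$

By the second bound there is $\eta>0$ such that $\underline{\mathcal D}\le\eta$ implies $u_k\ge\bar u_k/2$ on $\overline\Omega$ for both $k$. In that case $w\in H^3$ and $\partial_\nu w=0$. Two applications of Poincaré's inequality then give

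$$
\underline{\mathcal D}\ge\mathcal D[u]\ge c\|\nabla\Delta w\|_{L^2}^2\ge cE(u).
$$

If instead $\underline{\mathcal D}>\eta$, the first bound gives $E(u)\le C\eta^{-2/3}\underline{\mathcal D}$. This proves the claim.

By (3.23), $E(u(\sigma))\ge E(u(t))$ for a.e. $\sigma<t$. The claim and (3.23) therefore imply
$$(1+\lambda(t-s))E(u(t))\le E(u(s))$$
for every good $s\le t$. Iterating over partitions of $[0,t]$ by good times, with mesh tending to zero, yields $E(u(t))\le e^{-\lambda t}E(u^0)$. ∎

## Appendix A. Identifying a weak limit from its time slices

**Lemma A.1.** *Let $\mathcal X$ be a separable reflexive Banach space, and let $g_n\rightharpoonup g$ in $L^2(0,T;\mathcal X)$. Suppose that $\|g_n(t)\|^2\le h_n(t)$, where $(h_n)$ is bounded in $L^1(0,T)$. Suppose also that for a.e. $t$ there is $\hat g(t)\in\mathcal X$ such that $g_n(t)\rightharpoonup\hat g(t)$ along every subsequence on which $h_n(t)$ is bounded. Then $g(t)=\hat g(t)$ for a.e. $t$.*

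*Proof.* By Mazur's lemma there are finite convex combinations $\tilde g_n=\sum_{i\ge n}\lambda_{ni}g_i$ such that $\tilde g_n(t)\to g(t)$ for a.e. $t$. Put $\tilde h_n=\sum_{i\ge n}\lambda_{ni}h_i$. By Fatou's lemma, $\liminf\tilde h_n(t)<\infty$ for a.e. $t$.

Fix a time $t$ at which both properties and the hypothesis hold. Let $\zeta\in\mathcal X'$ and $\eta>0$. For all large $n$,

$$
|\langle\zeta,g_n(t)-\hat g(t)\rangle|\le\eta(1+h_n(t)).
$$

Indeed, along a subsequence violating this inequality we would have $\eta(1+h_n(t))\le C(1+h_n(t)^{1/2})$. Then $h_n(t)$ would be bounded on that subsequence, and the left side would tend to zero, a contradiction.

Taking convex combinations gives
$$|\langle\zeta,g(t)-\hat g(t)\rangle|\le\eta\big(1+\liminf\tilde h_n(t)\big).$$
Since $\eta$ and $\zeta$ are arbitrary, $g(t)=\hat g(t)$. ∎

## References

The standard facts on Sobolev spaces and weak convergence used above can be found in [1].

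[1] H. Brezis, *Functional Analysis, Sobolev Spaces and Partial Differential Equations*, Springer, 2011.

[2] J. W. Barrett, L. El Alaoui, Finite element approximation of a two-layered liquid film in the presence of insoluble surfactants, *M2AN Math. Model. Numer. Anal.* 42 (2008).

[3] F. Bernis, Finite speed of propagation for thin viscous flows when $2\le n<3$, *C. R. Acad. Sci. Paris Sér. I* 322 (1996).

[4] F. Bernis, A. Friedman, Higher order nonlinear degenerate parabolic equations, *J. Differential Equations* 83 (1990).

[5] M. Bertsch, R. Dal Passo, H. Garcke, G. Grün, The thin viscous flow equation in higher space dimensions, *Adv. Differential Equations* 3 (1998), 417–440.

[6] G. Bruell, Weak solutions to a two-phase thin film model with insoluble surfactant driven by capillary effects, arXiv:1608.07942.

[7] G. Bruell, R. Granero-Belinchón, On the thin film Muskat and the thin film Stokes equations, arXiv:1802.05509.

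[8] J. Escher, B.-V. Matioc, Non-negative global weak solutions for a degenerated parabolic system approximating the two-phase Stokes problem, arXiv:1210.6457.

[9] J. Escher, A.-V. Matioc, B.-V. Matioc, Thin-film approximations of the two-phase Stokes problem, *Nonlinear Anal.* 76 (2013).

[10] L. Giacomelli, G. Grün, J. Utley, Integral inequalities for the thin-film equation in multiple space dimension: improvements and applications, preprint, cvgmt 7847.

[11] G. M. Graf, Asymptotic completeness for $N$-body short-range quantum systems: a new proof, *Comm. Math. Phys.* 132 (1990).

[12] G. Grün, On Bernis' interpolation inequalities in multiple space dimensions, *Z. Anal. Anwend.* 20 (2001), 987–998.

[13] G. Grün, Droplet spreading under weak slippage: the optimal asymptotic propagation rate in the multi-dimensional case, *Interfaces Free Bound.* 4 (2002), 309–323.

[14] S. Jachalski, G. Kitavtsev, R. Taranets, Weak solutions to lubrication systems describing the evolution of bilayer thin films, arXiv:1211.2216.

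[15] S. Jachalski, D. Peschka, A. Münch, B. Wagner, Impact of interfacial slip on the stability of liquid two-layer polymer films, *J. Engrg. Math.* 86 (2014).

[16] Ph. Laurençot, B.-V. Matioc, A thin film approximation of the Muskat problem with gravity and capillary forces, arXiv:1206.5600.

[17] D. Matthes, R. J. McCann, G. Savaré, A family of nonlinear fourth order equations of gradient flow type, *Comm. Partial Differential Equations* 34 (2009).

[18] A. Pototsky, M. Bestehorn, D. Merkt, U. Thiele, Morphology changes in the evolution of liquid two-layer films, *J. Chem. Phys.* 122 (2005), 224711.

[19] D. Yafaev, Radiation conditions and scattering theory for $N$-particle Hamiltonians, *Comm. Math. Phys.* 154 (1993).
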